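\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1:} }{\hfill$\blacksquare$\par\medskip}

\begin{document}

\title{A Short Proof of the Distance and Pseudocodeword Weight Bounds for Tree-Based LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the bounds of Kelley, Sridhara, and Rosenthal on the minimum distance and minimum pseudocodeword weight of their Type I-B and three-layer Type II LDPC codes. The two families were originally analyzed separately. We observe that the Type I-B graph is a subgraph of the Type II graph, and that its constraints lose only variable nodes lying on two lines of a projective plane. A single codeword, verified once for all primes $p$, then serves both $p$-ary families. The shorter argument also gives more: for the binary Type I-B codes of degree $q=2^s\ge4$, the upper bound $2q+1$ drops to $q+2$, which is the true minimum distance.
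\end{abstract}

\section{Introduction}

The behavior of a low density parity check (LDPC) code under iterative decoding depends on its constraint graph, and in particular on the codewords of the finite covers of that graph \cite{vk}. The least weight $w_{\min}$ of these \emph{pseudocodewords} is at most the minimum distance $d_{\min}$, and one would like the two to be close. With this aim, Kelley, Sridhara, and Rosenthal \cite{ksr} built graphs by growing a regular tree and closing it with Latin squares. For each prime power $q=p^s$ they obtained a $q$-regular Type I-B graph and a $(q+1)$-regular three-layer Type II graph, and they bounded $w_{\min}$ and $d_{\min}$ for both. Their lower bounds involve the following quantity, due to Tanner \cite{tanner}.

\begin{definition}
For $d\ge2$ and even $g\ge6$, the \emph{tree bound} is
\[
T(d,g):=1+\sum_{1\le h<g/4}d(d-1)^{h-1}+
\begin{cases}
0,& g/2\text{ odd},\\
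(d-1)^{g/4-1},& g/2\text{ even}.
\end{cases}
\]
In particular, $T(d,g)\ge T(d,6)=d+1$.
\end{definition}

We prove the following form of their main result.

\begin{thm}\label{main}
Let $q=p^s$ with $p$ prime, and let $W=2q-\frac{q-p}{p-1}$.
\begin{enumerate}
\item The $p$-ary code of the Type II graph of degree $q+1$ satisfies
\[ q+2\le w_{\min}\le d_{\min}\le W. \]
\item The $p$-ary code of the Type I-B graph of degree $q$ and girth $g$ satisfies
\[ q+1\le T(q,g)\le w_{\min}\le d_{\min}\le 2q+1. \]
If $q\ge3$, then moreover $d_{\min}\le W$.
\item For odd $p$, the binary code of the Type I-B graph of degree $q$ satisfies
\[ q+1\le w_{\min}\le d_{\min}\le 2(q-1). \]
\end{enumerate}
\end{thm}

Note that $W\le 2q$ always, and that $W=q+2$ when $p=2$. Hence part 1 contains Theorem IV.3 of \cite{ksr}, including the equality $w_{\min}=d_{\min}=2^s+2$. Parts 2 and 3 contain Theorems III.3 and III.7 of \cite{ksr}.

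The original proof treats these three theorems in turn. It uses five codewords, four of which are checked by listing constraint nodes in powers of a primitive element, and it makes a separate 4-cycle computation for each family. For Type II there is a well-known shortcut. That graph is the incidence graph of a projective plane, so a hyperoval for $p=2$ and a difference of two lines for odd $p$ supply the codewords \cite{ak}. For Type I-B, we know of no proof other than the original one.

Our simplification is to derive the Type I-B bounds from the same plane (Lemma~\ref{embed}). The girth bound is then inherited, and a codeword of the plane passes to the Type I-B graph as soon as it misses two lines. One codeword thus replaces the four that needed computation. We have not seen this observation in the literature, although deleting points and lines from a plane is a standard source of regular graphs and LDPC codes \cite{gh,klf}.

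The other ingredients are known, and we prove them in full. The bound $W$ for the plane is due to Key, McDonough, and Mavron \cite{kmm} and to Lavrauw, Storme, and Van de Voorde \cite{lsv}. Our codeword is the usual one, a R\'edei-type blocking set minus a line, and for $p=2$ it is the classical hyperoval. The codeword for part 3 is taken from \cite{ksr}. The tree bound on $w_{\min}$ is from \cite{ks} for binary codes and from \cite{ksr} for $p$-ary codes; see also \cite{xf}. We obtain it by doing Tanner's count directly in the cover, and then passing through the max-fractional weight of \cite{fwk}, as in \cite{ks}.

Section II recalls pseudocodeword weights and proves the tree bound. Section III treats the Type II codes, and Section IV deduces the Type I-B bounds. Section V concludes the paper.

\section{Preliminaries}

\subsection{Pseudocodewords and their weights}

A $p$-ary \emph{codeword} of a constraint graph $G$ assigns elements of $GF(p)$ to the variable nodes so that the neighbors of each constraint node sum to zero. A finite \emph{cover} of $G$ replaces every node by a cloud of $m$ nodes, and every edge by a perfect matching between the two clouds.

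Given a nonzero codeword of a cover, let $f_{v,a}$ be the fraction of the cloud of $v$ that has value $a$. The array $(f_{v,a})$ is a \emph{pseudocodeword} of $G$. Put
\[ x_v=1-f_{v,0},\qquad y_v=\max_{a\ne0}f_{v,a}\le x_v. \]
List the variable nodes by decreasing $y_v$, and let $E$ be the shortest initial segment for which
\begin{equation}\label{psc}
\sum_{v\notin E}x_v\le\sum_{v\in E}y_v.
\end{equation}
The weight on the $p$-ary symmetric channel \cite{ksr} is $2|E|$ if equality holds in (\ref{psc}), and $2|E|-1$ otherwise. For $p=2$ this is the usual weight on the binary symmetric channel. A binary pseudocodeword also has the weight $(\sum x_v)^2/\sum x_v^2$ on the additive white Gaussian noise (AWGN) channel \cite{fkkr}.

We write $w_{\min}$ for the minimum pseudocodeword weight on any one of these channels. For $m=1$ each of the weights is the Hamming weight, so $w_{\min}\le d_{\min}$.

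\subsection{The tree bound}

\begin{lem}\label{tree}
If $G$ has girth at least $g$ and all its variable nodes have degree at least $d$, then $w_{\min}\ge T(d,g)$.
\end{lem}

\begin{pf}
Write $T=T(d,g)$, and let $S$ be the support of a nonzero codeword of a cover. Choose a variable node $u$ of $G$ with $x_u$ largest, and a constraint node $b$ adjacent to $u$. Consider the non-backtracking walks of even length in the cover that start in the cloud of $u$ and have all their variable nodes in $S$. Keep those of length less than $g/2$, and those of length $g/2$ whose first step enters the cloud of $b$.

No constraint node has exactly one neighbor in $S$, so a walk that enters a constraint node from $S$ can always continue into $S$. Each of the $mx_u$ starting nodes therefore gives one walk of length $0$, at least $d(d-1)^{h-1}$ walks of each length $2h$ with $1\le h<g/4$, and, if $g/2$ is even, at least $(d-1)^{g/4-1}$ walks of length $g/2$. This makes at least $Tmx_u$ walks.

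They all end at different nodes of $S$. Indeed, two with the same last node project to non-backtracking walks in $G$ with the same ends. The projections together use fewer than $g$ edges, since they share their first edge if both have length $g/2$. So they lie in a forest, and hence coincide. Finally, a walk in a cover is determined by its projection and its last node. Thus $|S|\ge Tmx_u$, that is,
\[ \sum_v x_v\ge Tx_u. \]

The AWGN weight is at least $T$ because $\sum x_v^2\le x_u\sum x_v$. For the symmetric channel, (\ref{psc}) gives
\[ Tx_u\le\sum_v x_v\le\sum_{v\in E}(x_v+y_v)\le 2|E|x_u. \]
Hence $T\le2|E|$. If (\ref{psc}) is strict, then the integer $T$ is at most $2|E|-1$.
\end{pf}

\section{Tree-based Codes: Type II}

Let $\F=GF(q)$. The Type II graph $P$ has variable nodes $r$, $a_k$, and $v_{i,j}$, where $i,j,k\in\F$. In \cite{ksr} these are called the root, $(x,k)$, and $(i,j)$. Its constraint nodes, which we identify with their sets of neighbors, are
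\begin{align*}
\ell_\infty&=\{r\}\cup\{a_k:k\in\F\},\\
\ell_i&=\{r\}\cup\{v_{i,j}:j\in\F\} &&(i\in\F),\\
\ell_{k,t}&=\{a_k\}\cup\{v_{i,j}:j+ik=t\} &&(k,t\in\F).
\end{align*}
Give $r$, $a_k$, and $v_{i,j}$ the homogeneous coordinates $[0:0:1]$, $[0:1:-k]$, and $[1:i:j]$. The constraints become the lines $X=0$, $Y=iX$, and $Z+kY=tX$, so $P$ is the incidence graph of the projective plane over $\F$. In particular, it is $(q+1)$-regular and has no 4-cycles.

\begin{lem}\label{word}
Let $K$ be the set of $k\in\F$ for which the map $i\mapsto i^p+ki$ is a bijection of $\F$. Define $\mathbf c$ to be $1$ at the nodes $v_{i,i^p}$ $(i\in\F)$, to be $-1$ at $r$ and at the nodes $a_k$ $(k\in K)$, and to be $0$ elsewhere. Then $\mathbf c$ is a $p$-ary codeword of $P$ of weight $W$.
\end{lem}

\begin{pf}
The map is $GF(p)$-linear. It has a nonzero kernel exactly when $-k$ is the $(p-1)$th power of a nonzero element, and the number of such powers is $\frac{q-1}{p-1}\equiv1\pmod p$. So $|K|=q-\frac{q-1}{p-1}$, and the weight is $q+1+|K|=W$.

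The sum of $\mathbf c$ on $\ell_\infty$ is $-(1+|K|)\equiv0\pmod p$, and the sum on $\ell_i$ is $1-1$. On $\ell_{k,t}$, the nodes of value $1$ correspond to the solutions $i$ of $i^p+ki=t$. If $k\in K$, there is one solution, and $a_k$ cancels it. If $k\notin K$, then $a_k$ has value $0$, and the solutions form a coset of the nonzero kernel or the empty set. Their number is then divisible by $p$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}, part 1]
Lemma~\ref{tree} gives $w_{\min}\ge T(q+1,6)=q+2$, and Lemma~\ref{word} gives $d_{\min}\le W$.
\end{pf}

\section{Tree-based Codes: Type I-B}

\subsection{The graph as part of the plane}

The Type I-B construction of \cite{ksr} starts from two trees. One has root $r$, children $\ell_i$, and leaves $v_{i,j}$. Its reflection has root $\ell_\infty$, children $a_k$, and leaves $\ell_{k,t}$. The connection algorithm joins $v_{i,j}$ to every $\ell_{k,\,j+ik}$. At this stage the graph is exactly $P$ without the edge between $r$ and $\ell_\infty$. The algorithm then discards its ``imaginary'' nodes and $q-1$ further edges. Altogether, the Type I-B graph $B$ is obtained from $P$ as follows.
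\begin{enumerate}
\item Delete the nodes $v_{i,0}$ and $\ell_{k,0}$, for all $i,k\in\F$.
\item Delete the edge from $r$ to $\ell_\infty$, and the edge from $v_{0,j}$ to $\ell_{0,j}$ for each $j\ne0$.
\end{enumerate}
Every surviving variable node loses exactly one edge: $r$ and $v_{0,j}$ lose theirs in step 2, $a_k$ loses $\ell_{k,0}$, and $v_{i,j}$ with $i\ne0$ loses $\ell_{-j/i,0}$. So the variable nodes of $B$ have degree $q$. As a subgraph of $P$, it has girth $g\ge6$.

\begin{lem}\label{embed}
If a codeword of $P$ vanishes on two distinct lines, then $B$ has a codeword of the same weight.
\end{lem}

\begin{pf}
Any two independent linear forms on $\F^3$ extend to a basis of the dual space. A linear change of coordinates therefore takes the two given lines to $\ell_{0,0}$ and $\ell_0$, and it preserves codewords and their weights. The variable nodes deleted in step 1 lie on $\ell_{0,0}$, and the variable ends of the edges deleted in step 2 lie on $\ell_0$. Thus the whole support survives in $B$, and each surviving constraint loses only terms equal to zero.
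\end{pf}

\subsection{Minimum distance and pseudocodeword weight}

\begin{pf}[Proof of Theorem~\ref{main}, parts 2 and 3]
Over either alphabet, Lemma~\ref{tree} gives $w_{\min}\ge T(q,g)\ge q+1$. It remains to find codewords.

For part 2, the map $i\mapsto i^p-i$ has kernel $GF(p)$. So $-1\notin K$, and the map misses $q-q/p$ values $t$. For each of them, the codeword of Lemma~\ref{word} vanishes on $\ell_{-1,t}$. If $q\ge3$, there are at least two such lines, and Lemma~\ref{embed} gives $d_{\min}\le W\le2q$. If $q=2$, then $B$ is a single cycle through $r,v_{0,1},a_1,a_0,v_{1,1}$, and the all-one word has weight $5=2q+1$.

For part 3, take the $2(q-1)$ nodes $v_{0,j}$ and $a_k$ with $j,k\ne0$. In $B$, the constraints $\ell_0$ and $\ell_\infty$ each meet this set in $q-1$ nodes, an even number. A constraint $\ell_{k,t}$ with $k\ne0$ meets it in $a_k$ and $v_{0,t}$. The remaining constraints miss it, by step 2 in the case of $\ell_{0,t}$. The set is therefore the support of a binary codeword.
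\end{pf}

\subsection{Remarks}

Theorem~\ref{main} is now proved, and it does not depend on the following two remarks.

\begin{remark}
To recover only the original bound in part 2, even Lemma~\ref{word} can be skipped. The difference of the incidence vectors of two lines is a $p$-ary codeword of $P$ of weight $2q$, since every line meets each of them in $1$ or $q+1$ points. It vanishes on the other $q-1$ lines through their common point, so Lemma~\ref{embed} applies whenever $q\ge3$.
\end{remark}

\begin{remark}
For $q=2^s\ge4$, the binary Type I-B code has $d_{\min}=q+2$ exactly. By part 2, we need only exclude the odd weight $q+1$. The constraints $\ell_\infty$ and $\ell_i$ $(i\in\F)$ of $B$ together contain $r$ an even number of times and every other variable node once. The same holds for $a_0$ and the constraints $\ell_\infty$, $\ell_0$, and $\ell_{0,t}$ $(t\ne0)$. So a codeword of odd weight has both $r$ and $a_0$ in its support. Each of the $q$ constraints $\ell_i$ then forces a further node $v_{i,j}$ into the support, and the weight is at least $q+2$.

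This agrees with the values $6$ and $10$ computed in \cite[Table IV]{ksr} for $q=4$ and $8$. For $q=16$ and $32$, it replaces the upper bounds $20$ and $40$ listed there by the exact values $18$ and $34$.
\end{remark}

\section{Conclusions}

The Type I-B graph is a projective plane with some nodes and edges removed, and its constraints are altered only along two lines. This lets the Type I-B and Type II bounds share one girth argument and one codeword, with a single elementary codeword added for the binary codes of odd degree. In characteristic two and for $q\ge4$, the same argument shows that the Type I-B codes satisfy $q+1\le w_{\min}\le d_{\min}=q+2$. It would be interesting to know whether $w_{\min}=q+2$ for these codes.

\end{document}
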